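\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sol}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{fact}[definition]{Fact}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
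\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}

\title{Haar measure on definably compact groups\\ in NIP structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C45 (Primary); 03C64, 22C05, 37B05 (Secondary).}

\begin{abstract}
We prove that every definably compact group in an NIP structure carries a unique invariant probability measure on its definable sets with nowhere dense boundary. When all its definable subsets are of this kind, the group has finitely satisfiable generics. This extends to NIP structures the theorems of Hrushovski, Peterzil and Pillay for o-minimal groups and of Johnson for $p$-adic groups, by a proof that uses no structure theory. As an application, definable compactness, finitely satisfiable generics and compact domination are equivalent for groups in $P$-minimal fields.
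\end{abstract}

\section{Introduction}\label{sec:intro}

Definable compactness was introduced by Peterzil and Steinhorn~\cite{PS} in order to study groups definable in o-minimal structures. The expectation, made precise by Pillay's conjecture~\cite{Pil}, was that a definably compact group should behave like a compact one. In particular it should have a Haar measure. Hrushovski, Peterzil and Pillay~\cite{HPP} confirmed this in o-minimal expansions of fields by showing that such a group has \emph{finitely satisfiable generics} (fsg): there are a global type on the group and a small model in which all left translates of the type are finitely satisfiable. Arbitrary o-minimal structures were treated in~\cite{EMPRT}. The same conclusion was obtained by Onshuus and Pillay~\cite{OP} for groups defined over $\mathbb{Q}_p$, and by Johnson~\cite{JohFsg} in all $p$-adically closed fields. Stable groups and pseudofinite NIP groups (see Conant and Pillay~\cite{CP}) also have fsg, and both are definably compact in the discrete topology. The proofs are specific to their settings. The o-minimal one uses the count of torsion points in abelian groups and the classification of definably simple groups, the $p$-adic one transfers the classical Haar measure from $\mathbb{Q}_p$, and the pseudofinite one starts from the counting measure. For general NIP groups, Chernikov~\cite[Corollary 3.48]{Che} has given a criterion for fsg which assumes that an invariant measure exists.

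Definable compactness itself now has a general form, due to Fornasiero~\cite{For} and Johnson~\cite{JohInt}: every downward directed definable family of nonempty closed sets has a common point. This is the definition we use. And\'ujar Guerrero~\cite{AG}, who calls it filter-compactness, proved that it agrees with the other known definitions for Hausdorff spaces in o-minimal structures, and proposed extending the theory to other NIP settings. See~\cite{AGJ} for the $p$-adic case.

We show that definable compactness and NIP suffice to produce a Haar measure. Call a definable subset of a definable topological group $G$ a \emph{Jordan set} if its boundary is nowhere dense. Jordan sets form a Boolean algebra $\JJ(G)$, which contains all open and all closed definable sets. Borrowing a term from tame real geometry, we call $G$ \emph{noiseless} if all its definable subsets are Jordan. All the groups in the o-minimal, $p$-adic and discrete examples above are noiseless. Throughout, measures are finitely additive probability measures.

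\begin{thmx}\label{thm:main}
Let $G$ be a definably compact definable topological group in an NIP structure. There is a unique left invariant measure $\mu$ on $\JJ(G)$. It has the following properties.
\begin{enumerate}[(1)]
\item\label{itm:inv} It is invariant under right translations and inversion, and it vanishes on nowhere dense definable sets.
\item\label{itm:approx} For every definable family $\SSS$ of Jordan sets and every $\eps>0$, there are $x_1,\ldots,x_m\in G$ such that
\[
\Bigl|\mu(X)-\frac{|\{i : x_i\in X\}|}{m}\Bigr|\leq\eps\qquad\text{for all }X\in\SSS.
\]
\item\label{itm:generic} A Jordan set has positive measure if and only if finitely many of its left (equivalently, right) translates cover $G$.
\end{enumerate}
If $G$ is noiseless, then $G$ is definably amenable and has fsg.
\end{thmx}

The theorem applies to interpretable groups, and needs no separation axiom or dimension theory. It fails in simple theories (Example~\ref{ex:simple}), and the fsg conclusion fails without noiselessness (Example~\ref{ex:codf}).

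Recall that $G$, taken in a monster model, is \emph{compactly dominated}~\cite{HPP} if, for every definable $X\subseteq G$, the cosets of $G^{00}$ that meet both $X$ and its complement form a Haar null subset of $G/G^{00}$.

\begin{corx}\label{cor:main}
\leavevmode
\begin{enumerate}[(1)]
\item In a distal theory, every noiseless definably compact group is compactly dominated.
\item Let $G$ be a group definable in a $P$-minimal field, with a definable manifold topology making it a topological group. Then $G$ is definably compact if and only if it has fsg, if and only if it is compactly dominated.
\end{enumerate}
\end{corx}

In the $P$-minimal setting Johnson~\cite{JohPmin}, proving a conjecture of Onshuus and Pillay, showed that some open definable subgroup of $G$ is compactly dominated. Corollary~\ref{cor:main} determines when this holds for $G$ itself.

The proof of Theorem~\ref{thm:main} is a fixed point argument. We let $G\times G$ act on measures by two-sided translation and take a minimal compact convex invariant set $Q$. Definable compactness and VC theory show that the maximum over $Q$ of the integral of a function equals a two-sided density of the kind considered by Solecki~\cite{Sol}. This density is definable up to an arbitrarily small error. Separately, we prove that minimal convex flows of polynomial growth have an open set of boundary points that can be moved inside any other. If $Q$ is not a point, this contraction absorbs the error and yields a definable commutative semigroup in $G\times G$ whose closure omits the identity. No such semigroup exists in a definably compact group.

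Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:VC} collects the tools we need from VC theory and forking. Section~\ref{sec:flows} proves the contraction result, and involves no model theory. In Section~\ref{sec:groups} we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and give examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work in an NIP structure $\MM=(M,\ldots)$, which may be replaced by $\MM^{eq}$. ``Definable'' allows parameters from $M$. We write $\UU$ for a monster model extending $\MM$.

A \emph{step function} on a definable set $Y$ is a function $f:Y\to\R$ with finite image and definable fibers. A \emph{definable family of step functions} is a family $\{F(\cdot,c):c\in C\}$, where $F$ is a step function on $Y\times C$. For $\bar y\in Y^m$ we set $\Av(\bar y;f)=\frac1m\sum_i f(y_i)$. Since only finitely many values occur, a condition such as $\Av(\bar y;F(\cdot,c))\leq r$, with $r\in\R$ fixed, is first-order in $\bar y$ and $c$. We write $\mu(f)$ for the integral of $f$ against a measure $\mu$ defined on its fibers. A measure is \emph{finitely supported} if it is a convex combination of point masses.

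\subsection{Definable compactness}

A \emph{definable topological space} is a definable set with a topology that has a definable family as a basis. A \emph{definable topological group} is a definable group with such a topology, for which multiplication and inversion are continuous. A family of sets is \emph{downward directed} if the intersection of any two members contains a member.

\begin{definition}
A definable topological space is \emph{definably compact} if every nonempty downward directed definable family of nonempty closed sets has nonempty intersection.
\end{definition}

This property is expressed by a scheme of sentences, so it is unaffected by passing to an elementary extension. It is preserved by closed definable subspaces, finite unions and continuous definable images~\cite[Section 3.1]{JohInt}. We recall the proof of the following standard lemma.

\begin{lemma}\label{lem:product}
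Let $Y$ and $Y'$ be definable topological spaces, with $Y$ definably compact. The projection to $Y'$ of a closed definable subset of $Y\times Y'$ is closed. If $Y'$ is definably compact, then so is $Y\times Y'$.
\end{lemma}
\begin{proof}
Denote the projections by $\pi$ and $\pi'$. Let $\CC$ be a downward directed definable family of closed subsets of $Y\times Y'$, and suppose that $y'\in\cl(\pi'(C))$ for all $C\in\CC$. The sets $\cl(\pi(C\cap(Y\times O)))$, for $C\in\CC$ and $O$ a basic neighborhood of $y'$, are nonempty and form a downward directed definable family. If $y$ is a common point, then $(y,y')\in\bigcap\CC$. Both statements follow.
\end{proof}

The next lemma is a definable form of the classical fact that a nonempty closed subsemigroup of a compact group is a subgroup.

\begin{lemma}\label{lem:semigroup}
Let $D$ be a nonempty definable commutative subsemigroup of a definably compact group. Then $1\in\cl(D)$.
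\end{lemma}
\begin{proof}
For $a,a'\in D$ we have $aa'D\subseteq aD\cap a'D$. Hence the sets $a\cl(D)$, for $a\in D$, have a common point $b$, and $b\in\cl(D)$. We have $a^{-1}b\in\cl(D)$ for all $a\in D$, and so by continuity for all $a\in\cl(D)$. Take $a=b$.
\end{proof}

\subsection{Jordan sets}

Let $G$ be a definable topological group. The boundary of $X\subseteq G$ is the union of $\cl(X)\setminus X$ and $X\setminus\inter(X)$, both of which have empty interior. Thus $G$ is noiseless if and only if every definable subset with empty interior is nowhere dense. This property too is unaffected by elementary extension.

A \emph{Jordan function} is a step function on $G$ whose fibers are Jordan sets. Given such a function $f$, let $Z_f$ be the union of the boundaries of its fibers, and let
\[
f_-(x)=\max\{\min\nolimits_O f : O\text{ a basic neighborhood of }x\}.
\]
The set $Z_f$ is closed and nowhere dense. The function $f_-$ is a lower semicontinuous Jordan function with $f_-\leq f$, and it agrees with $f$ outside $Z_f$. Both constructions take definable families to definable families and commute with translations.

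\section{VC theory and forking}\label{sec:VC}

\subsection{VC theory}

We use the Sauer--Shelah lemma and the Vapnik--Chervonenkis theorem in the following form. The version for step functions follows by linearity from the usual one for sets.

\begin{fact}[{\cite[Chapter 6]{Guide}}]\label{fact:VC}
Let $Y$ be a definable set.
\begin{enumerate}[(1)]
\item\label{itm:SS} For every definable family $\SSS$ of subsets of $Y$ there are $C,d\in\mathbb{N}$ such that any $n\geq1$ members of $\SSS$ cut $Y$ into at most $Cn^d$ Boolean atoms.
\item\label{itm:eps} For every definable family $\FF$ of step functions on $Y$ and every $\eps>0$ there is $m$ with the following property. For every finitely supported measure $\nu$ on $Y$ there is $\bar y\in Y^m$ with $|\nu(f)-\Av(\bar y;f)|\leq\eps$ for all $f\in\FF$.
\end{enumerate}
\end{fact}

On a finite Boolean algebra of sets, every measure agrees with a finitely supported one. So the same $m$ serves to approximate an arbitrary measure on any finite part of $\FF$.

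Given a collection $\LL$ of sets, say that $S$ \emph{splits} $Z\in\LL$ if both $Z\cap S$ and $Z\setminus S$ belong to $\LL$.

\begin{lemma}\label{lem:split}
Let $\LL$ be a nonempty collection of nonempty subsets of $Y$, and $\SSS$ a definable family of subsets of $Y$. There are $Z_1,\ldots,Z_k\in\LL$ such that no member of $\SSS$ splits all of them.
\end{lemma}
\begin{proof}
Otherwise we obtain by induction, for every $n$, some $n$ members of $\SSS$ with $2^n$ atoms, each containing a member of $\LL$. This contradicts Fact~\ref{fact:VC}\eqref{itm:SS}.
\end{proof}

The following use of linear programming duality goes back to Alon and Kleitman~\cite{AK}.

\begin{lemma}\label{lem:game}
Let $\FF$ be a nonempty definable family of step functions on $Y$ and $r\in\R$. Suppose that for every $m$ there is a finite $T\subseteq Y$ such that every average of $m$ members of $\FF$ is at most $r$ at some point of $T$. Then for every $\eps>0$ there is a finitely supported measure $\nu$ on $Y$ with $\nu(f)\leq r+\eps$ for all $f\in\FF$.
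\end{lemma}
\begin{proof}
Write $\FF=\{F(\cdot,c):c\in C\}$. Take $m$ from Fact~\ref{fact:VC}\eqref{itm:eps} for the family $\{F(y,\cdot):y\in Y\}$, and take the corresponding $T$. Every finitely supported measure $\lambda$ on $C$ then satisfies $\min_{y\in T}\lambda(F(y,\cdot))\leq r+\eps$. The members of $\FF$ have only finitely many restrictions to $T$, so the minimax theorem for finite matrices gives the required $\nu$, supported on $T$.
\end{proof}

\subsection{Forking and finite transversals}

A \emph{transversal} of a family of sets is a set that meets every member. Finite transversals entered the study of definably compact groups through the work of Peterzil and Pillay~\cite{PP}. We need one auxiliary statement about them, Proposition~\ref{prop:transversal}, whose o-minimal and $p$-adic cases follow from~\cite{AG} and~\cite{AGJ}. We derive it from the facts below. Items (1) and (2) combine results of Chernikov and Kaplan~\cite{CK} with standard properties of NIP formulas, and are collected in~\cite[Section 2]{Kap}. Item (3) is Kaplan's definable $(p,q)$-theorem~\cite[Theorem 1.6]{Kap}.

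\begin{fact}\label{fact:forking}
Let $b$ be a tuple in $\UU$ and $q=\tp(b/M)$. Below, $\varphi(x,y)$ ranges over formulas with parameters in $M$.
\begin{enumerate}[(1)]
\item The formula $\varphi(x,b)$ forks over $M$ if and only if it divides over $M$. A type that does not fork over $M$ has a global $M$-invariant extension.
\item There is a global extension $w$ of $q$, finitely satisfiable in $M$, such that $\tp(A/Mb')$ does not fork over $M$ whenever $b'\models w|MA$. If $\varphi(x,b)$ divides over $M$, the sequence $(b_i)$ is a Morley sequence of $w$ over $M$, and $t$ exceeds the dual VC-dimension of $\varphi$, then $\bigwedge_{i=1}^t\varphi(x,b_i)$ is inconsistent.
\item If $\varphi(x,b)$ does not fork over $M$, then $\{\varphi(x,c):c\in\psi(\UU)\}$ is consistent for some $\psi\in q$.
\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:transversal}
Let $\CC$ be a definable family of closed subsets of a definably compact space $Y$. If some measure gives every member of $\CC$ measure at least $\eps>0$, then $\CC$ has a finite transversal.
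\end{proposition}
\begin{proof}
Write $\CC=\{D_c:c\in C\}$. We use the same notation in $\UU$, and set $D_{\bar c}=\bigcap_i D_{c_i}$. Suppose that there is no finite transversal. Then for some $b\in C(\UU)$ the set $D_b$ has no point in $M$. Let $q=\tp(b/M)$. All formulas taken from $q$ will be assumed to imply membership in $C$.

Among any $\lceil n/\eps\rceil$ parameters in $C$ there are $n$ whose sets have a common point. This remains true in $\UU$, so $D_b$ does not divide over $M$. Call an $M$-definable set $Z\subseteq Y$ \emph{large} if $Z\cap D_b$ does not fork over $M$. Then $Y$ is large, and the sets that are not large form an ideal. By Fact~\ref{fact:forking}(1) and (3):
\begin{enumerate}[(a)]
\item If $Z$ is large, there is $\psi\in q$ such that $Z\cap D_{\bar c}$ is large for every finite tuple $\bar c$ from $\psi(M)$.
\end{enumerate}
The dual VC-dimension of $\{Z\cap D_c:c\in C\}$ is bounded independently of $Z$. So, with $w$ as in Fact~\ref{fact:forking}(2), a long enough Morley sequence $\bar b=(b_1,\ldots,b_t)$ of $w$ over $M$ satisfies:
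\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item If $Z$ is not large, then $Z\cap D_{\bar b}=\emptyset$ in $\UU$.
\end{enumerate}

The first claim is a variant of~\cite[Proposition 3.2]{Kap}, which builds on~\cite{BK}.

\begin{claim}\label{claim:one}
There is a large $Z$ such that, for any realizations $b'_1,\ldots,b'_k$ of $q$, some $t$-tuple $\bar e$ of realizations of $q$ satisfies $Z\cap D_{\bar e}\subseteq D_{b'_1}\cap\cdots\cap D_{b'_k}$.
\end{claim}
\begin{proof}[Proof of claim]
Apply Lemma~\ref{lem:split} to the large sets and $\CC$, obtaining $Z_1,\ldots,Z_l$. Choose $\psi$ as in (a) for all of them. For each $c\in\psi(M)$ some $Z_j\setminus D_c$ is not large, so that $Z_j\cap D_{\bar b}\subseteq D_c$ by (b). Let $b_0\models w|M\bar b$. By finite satisfiability, $Z\cap D_{\bar b}\subseteq D_{b_0}$ for some $Z=Z_j$. The type $\tp(\bar b/Mb_0)$ has a global $M$-invariant extension. Let $\bar e$ realize its restriction to $Mb'_1\ldots b'_k$.
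\end{proof}

\begin{claim}\label{claim:two}
There are a large $Z'$ and $\psi'\in q$ such that $Z'\setminus D_c$ is not large for any $c\in\psi'(M)$.
\end{claim}
\begin{proof}[Proof of claim]
Let $Z$ be as in Claim~\ref{claim:one}. Apply Lemma~\ref{lem:split} to the large subsets of $Z$ and the family $\{D_{\bar c}:\bar c\in C^t\}$, obtaining $Z_1,\ldots,Z_k$. Choose $\psi$ as in (a) for all of them. By Claim~\ref{claim:one} and logical compactness, there is $\psi'\in q$ such that for all $c'_1,\ldots,c'_k\in\psi'(M)$ some $\bar c\in\psi(M)^t$ satisfies $Z\cap D_{\bar c}\subseteq\bigcap_j D_{c'_j}$. If the $c'_j$ could be chosen with every $Z_j\setminus D_{c'_j}$ large, then $D_{\bar c}$ would split every $Z_j$. So some $Z_j$ serves as $Z'$.
\end{proof}

Strengthen $\psi'$ so that (a) holds for $Z'$ and $\psi'$. The sets $Z'\cap D_{\bar c}$, for $\bar c\in\psi'(M)^t$, are then nonempty. They form a downward directed family. Indeed, given two such tuples $\bar c,\bar c'$, the set $Z'\setminus(D_{\bar c}\cap D_{\bar c'})$ is not large. By (b) it misses $D_{\bar b}$, and so by elementarity it misses $D_{\bar c''}$ for some $\bar c''\in\psi'(M)^t$.

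By definable compactness, the closures of these sets have a common point $a$ in $M$. Since the members of $\CC$ are closed, $a\in D_c$ for all $c\in\psi'(M)$. Hence $a\in D_b$, a contradiction.
\end{proof}

\section{Affine flows of polynomial growth}\label{sec:flows}

In this section $\Gamma$ is an abstract group, acting on $[0,1]^\Gamma$ by $(\gamma\xi)(\sigma)=\xi(\sigma\gamma)$. We fix a set $K\subseteq[0,1]^\Gamma$ which is \emph{irreducible}, meaning minimal among the nonempty closed convex invariant sets. Let $B$ be the closure of the set of extreme points of $K$. It is compact and invariant. ``Open'' will mean open in $B$.

Given a finite $\Sigma\subseteq\Gamma$ and $\eps>0$, two points $\xi,\xi'$ are \emph{$(\Sigma,\eps)$-separated} if $|\xi(\sigma)-\xi'(\sigma)|>\eps$ for some $\sigma\in\Sigma$. If $\gamma\xi$ and $\gamma\xi'$ are $(\Sigma,\eps)$-separated, then $\xi$ and $\xi'$ are $(\Sigma\gamma,\eps)$-separated. By compactness, for any two disjoint closed sets there is one pair $(\Sigma,\eps)$ that separates each point of the first from each point of the second.

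\begin{definition}
We say that $K$ has \emph{polynomial growth}, of degree $d\in\mathbb{N}$, if for every $\eps>0$ there is $C_\eps$ such that, for all finite nonempty $\Sigma\subseteq\Gamma$, every set of pairwise $(\Sigma,\eps)$-separated points of $B$ has size at most $C_\eps|\Sigma|^d$.

A set $U\subseteq B$ is \emph{shrinkable} if every nonempty open set contains a translate of $U$.
\end{definition}

It is important that $d$ does not depend on $\eps$. The main result of this section is in the spirit of Margulis' alternative for groups acting on the circle~\cite{Mar}.

\begin{proposition}\label{prop:shrink}
If $K$ has polynomial growth, then $B$ has a nonempty shrinkable open subset.
\end{proposition}

A \emph{gauge} is a function on $K$ of the form $f(\xi)=r_0+\sum_{\sigma\in\Sigma}r_\sigma\xi(\sigma)$, with $\Sigma$ finite, whose minimum is $0$. A continuous affine function attains its extrema at extreme points, so $\{\xi\in B:f(\xi)<r\}$ is nonempty for every $r>0$. Our first lemma consists of standard facts about irreducible affine flows, as developed by Furstenberg and Glasner~\cite[Chapter III]{Gla}. We use Milman's theorem: the extreme points of the closed convex hull of $S\subseteq K$ lie in $\cl(S)$.

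\begin{lemma}\label{lem:flow}
Let $V\subseteq B$ be open and nonempty.
\begin{enumerate}[(1)]
\item\label{itm:prox} Every finite subset of $B$ has a translate contained in $V$.
\item\label{itm:slice} There is a gauge $f$ with $\{\xi\in B:f(\xi)<1\}\subseteq V$.
\item\label{itm:average} For every gauge $f$ and $\eta>0$ there is a finitely supported measure $\lambda$ on $\Gamma$ with $\sum_\gamma\lambda(\gamma)f(\gamma\xi)<\eta$ for all $\xi\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix an extreme point $e\in V$. By irreducibility, every orbit in $K$ has closed convex hull $K$.

(1) Let $\xi$ be the average of a nonempty finite $T\subseteq B$. By Milman's theorem $\gamma_i\xi\to e$ for some net $(\gamma_i)$. Passing to a subnet, $\gamma_i\zeta$ converges for each $\zeta\in T$. The limits have average $e$, so they all equal $e$.

(2) If $V=B$, take $f=0$. Otherwise, by Milman's theorem, $e$ is not in the closed convex hull of $B\setminus V$. Separate the two by a continuous linear functional on $\R^\Gamma$, subtract its minimum on $K$, and rescale.

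(3) For each $\xi\in K$ some $\gamma$ satisfies $f(\gamma\xi)<\eta$, and finitely many elements $\gamma_1,\ldots,\gamma_n$ suffice for all $\xi$. The image of $K$ under $\xi\mapsto(f(\gamma_i\xi))_{i\leq n}$ is compact, convex and disjoint from $[\eta,\infty)^n$. The normalized coefficients of a strictly separating functional give $\lambda$.
\end{proof}

By \eqref{itm:prox}, every orbit in $B$ is dense. In particular, any finitely many nonempty open sets have translates with a common point.

The next lemma says that the action on $B$ is $(d+1)$-filling in the sense of Jolissaint and Robertson~\cite{JR}. The counting follows Matou\v{s}ek's proof of the fractional Helly theorem~\cite{Mat}.

\begin{lemma}\label{lem:filling}
Suppose that $K$ has polynomial growth of degree $d$. For any nonempty open sets $V_0,\ldots,V_d$ there are $\gamma_0,\ldots,\gamma_d\in\Gamma$ with $B=\bigcup_i\gamma_iV_i$.
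\end{lemma}
\begin{proof}
After translating and shrinking, we may assume that every $V_i$ equals $\{\xi\in B:f(\xi)<1\}$ for a single gauge $f$. Suppose that the conclusion fails. For each $\bar\gamma\in\Gamma^{d+1}$ fix a point $\xi_{\bar\gamma}\in B$ with $f(\gamma_i\xi_{\bar\gamma})\geq1$ for all $i$. Choose $(\Sigma,\eps)$ separating $\{f\geq1\}$ from $\{f\leq1/2\}$.

Let $n>d$. By Lemma~\ref{lem:flow}\eqref{itm:average} with $\eta=1/(4n)$ and Markov's inequality, there is a finitely supported $\lambda$ with
\[
\lambda\{\gamma:f(\gamma\xi)>1/2\}\leq\frac1{2n}\qquad\text{for all }\xi\in B.
\]
Draw $\gamma_1,\ldots,\gamma_n$ independently according to $\lambda$. For $I\subseteq\{1,\ldots,n\}$ of size $d+1$, let $\xi_I$ be the point assigned to $(\gamma_i)_{i\in I}$. Call $I$ \emph{good} if $f(\gamma_j\xi_I)\leq1/2$ for all $j\notin I$. For $j\notin I$ the element $\gamma_j$ is independent of $\xi_I$, so $I$ is good with probability at least $1/2$. Hence some outcome has at least $\frac12\binom{n}{d+1}$ good sets.

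If $I\neq J$ are good and $i\in I\setminus J$, then $f(\gamma_i\xi_I)\geq1$ and $f(\gamma_i\xi_J)\leq1/2$. So $\xi_I$ and $\xi_J$ are $(\bigcup_{l\leq n}\Sigma\gamma_l,\eps)$-separated. It follows that $\frac12\binom{n}{d+1}\leq C_\eps(n|\Sigma|)^d$, which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shrink}]
Consider the finite sequences $(V_1,\ldots,V_j)$ of nonempty open sets such that no translates $\gamma_1V_1,\ldots,\gamma_jV_j$ cover $B$. The empty sequence is one, and by Lemma~\ref{lem:filling} their length is bounded. Fix one of maximal length. After shrinking the $V_i$, we may assume that translates of their closures do not cover $B$ either. Choose nonempty open sets $W_i$ with $\cl(W_i)\subseteq V_i$, and a pair $(\Sigma,\eps)$ separating $\cl(W_i)$ from $B\setminus V_i$ for every $i$. For $\bar\gamma\in\Gamma^j$ define the open sets
\begin{align*}
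P(\bar\gamma)&=\{\xi\in B:\gamma_i\xi\notin\cl(V_i)\text{ for all }i\},\\
R(\bar\gamma)&=\{\xi\in B:\gamma_i\xi\in W_i\text{ for some }i\}.
\end{align*}
The set $P(\bar\gamma)$ is nonempty, and its points are $(\bigcup_i\Sigma\gamma_i,\eps)$-separated from those of $R(\bar\gamma)$. For any nonempty open $V$, the maximality of $j$, applied to $(W_1,\ldots,W_j,V)$, gives some $\bar\gamma$ with $B=V\cup R(\bar\gamma)$.

Suppose that no nonempty open set is shrinkable. We claim that, for any nonempty open sets $U_1,\ldots,U_k$, there is $\bar\gamma$ such that both $P(\bar\gamma)$ and $R(\bar\gamma)$ meet every $U_l$. For each $l$, some nonempty open set contains no translate of $U_l$. Intersecting suitable translates of these sets, we get one nonempty open $V$ that works for every $l$. Take $\bar\gamma$ with $B=V\cup R(\bar\gamma)$. By Lemma~\ref{lem:flow}\eqref{itm:prox}, some $\delta\in\Gamma$ moves a point of each $U_l$ into $P(\bar\gamma)$. Since $\delta U_l\not\subseteq V$, the set $\delta U_l$ also meets $R(\bar\gamma)$. The tuple $(\gamma_1\delta,\ldots,\gamma_j\delta)$ proves the claim.

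Start with the open set $B$ and apply the claim $n$ times, each time replacing every current set by its intersections with $P(\bar\gamma)$ and $R(\bar\gamma)$. We obtain $2^n$ points that are pairwise $(\Sigma_n,\eps)$-separated, where $|\Sigma_n|\leq nj|\Sigma|$. This contradicts polynomial growth.
\end{proof}

We will apply the proposition through the following corollary. The freedom in the choice of $E$ will allow us to take it definable and closed.

\begin{corollary}\label{cor:sandwich}
Suppose that $K$ has polynomial growth and more than one point. There are a gauge $f$, a real $L$ and $\gamma\in\Gamma$ with the following property. Set
\[
\rho(a)=\max_{\xi\in K}\bigl(f(a\xi)-Lf(\xi)\bigr)\qquad(a\in\Gamma),
\]
and let $E$ be any set with $\{\rho\leq1/4\}\subseteq E\subseteq\{\rho\leq1/2\}$. Then, for every abelian subgroup $A$ containing $\gamma$, the set $\gamma^3(E\cap A)$ is a nonempty semigroup, and $1\notin\gamma^3E$.
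\end{corollary}
\begin{proof}
By Proposition~\ref{prop:shrink} and Lemma~\ref{lem:flow}\eqref{itm:slice} there is a gauge $f$ such that $U=\{\xi\in B:f(\xi)<1\}$ is shrinkable. Let $L=\max(1,\max_Kf)$ and
\[
V=\{\xi\in B:f(\xi)<1/(4L)\}\subseteq U.
\]
The maximum defining $\rho(a)$ is attained on $B$, and $f(a\xi)-Lf(\xi)\leq0$ on $B\setminus U$. So $aU\subseteq V$ implies $\rho(a)\leq1/4$. Conversely, if $\rho(a)\leq1/2$, then $f(a\xi)<3/4$ for all $\xi\in V$. Therefore
\begin{equation}\label{eq:sandwich}
aU\subseteq V\ \Longrightarrow\ a\in E\ \Longrightarrow\ aV\subseteq U.
\end{equation}
The set $B$ has at least two points, and so does $V$ by Lemma~\ref{lem:flow}\eqref{itm:prox}. We may thus choose $\gamma$ with $\gamma U\subsetneq V$.

Let $S=\{a\in A:aU\subseteq U\}$. This is a monoid that contains $\gamma$ but not $\gamma^{-1}$. By~\eqref{eq:sandwich} and commutativity,
\[
\gamma S\subseteq E\cap A\subseteq\gamma^{-1}S.
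\]
Hence $D=\gamma^3(E\cap A)$ satisfies $\gamma^4S\subseteq D\subseteq\gamma^2S$, and so $D\neq\emptyset$ and $DD\subseteq\gamma^4S\subseteq D$. Finally, if $\gamma^{-3}\in E$, then $\gamma^{-2}\in S$, whence $\gamma^{-1}\in S$, which is false.
\end{proof}

\section{Definably compact groups}\label{sec:groups}

Until the end of the proof of Theorem~\ref{thm:main}, $G$ is a definably compact group in $\MM$. By Lemma~\ref{lem:product} the group $\Gamma=G\times G$ is definably compact too. It acts continuously on $G$ by $(g,h)x=gxh^{-1}$. For a function $f$ on $G$ we write $f^\gamma(x)=f(\gamma x)$, and we let $\Gamma$ act on measures by $(\gamma\mu)(f)=\mu(f^\gamma)$.

\subsection{Two-sided densities}

For a Jordan function $f$ let
\[
\sol(f)=\inf_\nu\,\sup_{\gamma\in\Gamma}\nu(f^\gamma),
\]
where $\nu$ ranges over the finitely supported measures on $G$. On sets this is the Solecki submeasure~\cite{Sol,Ban}. The convolution arguments we use to handle it go back to von Neumann's construction of Haar measure~\cite{vN}.

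We first show that nowhere dense sets are uniformly negligible. For a related result in locally compact groups see Simon~\cite{SimVC}.

\begin{lemma}\label{lem:baire}
For every definable family $\ZZ$ of closed nowhere dense subsets of $G$ and every $\eps>0$, there is a finitely supported measure $\nu$ on $G$ with $\nu(Z)\leq\eps$ for all $Z\in\ZZ$.
\end{lemma}
\begin{proof}
The unions of $m$ members of $\ZZ$ form another family of the same kind. So, by Lemma~\ref{lem:game} with $r=0$, it is enough to show that for any such family some finite set is contained in no member.

Suppose that every finite set lies in a member of $\ZZ$. Let $\LL$ consist of the subsets of $G$ with nonempty interior. Let $\SSS$ be the definable family of sets $OZ$, for $Z\in\ZZ$ and $O$ a basic open neighborhood of $1$. Given $Y_1,\ldots,Y_k\in\LL$, choose $x_j\in\inter(Y_j)$, then $Z\in\ZZ$ containing every $x_j$, and then $y_j\in\inter(Y_j)\setminus Z$. Take $O$ with $O^{-1}Oy_j\cap Z=\emptyset$ for all $j$. The open set $OZ$ contains $x_j$ and misses $Oy_j$, so it splits every $Y_j$. This contradicts Lemma~\ref{lem:split}.
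\end{proof}

\begin{proposition}\label{prop:finite}
Let $\FF$ be a nonempty definable family of Jordan functions and $r\in\R$. Suppose that some measure $\mu$ on $\JJ(G)$ satisfies $\mu(f^\gamma)\leq r$ for all $f\in\FF$ and $\gamma\in\Gamma$. Then for every $\eps>0$ there is a finitely supported measure $\nu$ on $G$ with $\nu(f^\gamma)\leq r+\eps$ for all $f\in\FF$ and $\gamma\in\Gamma$.
\end{proposition}
\begin{proof}
We may assume that $\FF$ is closed under translation by $\Gamma$ and, after an affine change, that its members take values in $[0,1]$. Then $r\geq0$.

Fix $m$, and let $h$ be an average of $m$ functions $f_-$ with $f\in\FF$. Then $h$ is lower semicontinuous and $\mu(h)\leq r$. So the set $\{h\leq r+\eps\}$ is closed and, by Markov's inequality, has measure at least $\eps/(r+\eps)$. These sets form a definable family, which has a finite transversal by Proposition~\ref{prop:transversal}. Lemma~\ref{lem:game} now gives a finitely supported $\nu_1$ with $\nu_1(f_-)\leq r+2\eps$ for all $f\in\FF$. Lemma~\ref{lem:baire} gives a finitely supported $\nu_0$ with $\nu_0(Z_f)\leq\eps$ for all $f\in\FF$.

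Let $\nu$ be the distribution of $xy$, where $x$ and $y$ are drawn independently from $\nu_0$ and $\nu_1$. It is a convex combination of left translates of $\nu_1$, and also of right translates of $\nu_0$. Hence it satisfies both bounds. Since $f\leq f_-+\one_{Z_f}$, we get $\nu(f)\leq r+3\eps$ for all $f\in\FF$, which suffices.
\end{proof}

The measures on $\JJ(G)$ form a compact convex subset of $[0,1]^{\JJ(G)}$. Using Zorn's lemma, we fix a minimal nonempty closed convex $\Gamma$-invariant set $Q$ of such measures.

\begin{proposition}\label{prop:support}
Every Jordan function $f$ satisfies $\max_{\mu\in Q}\mu(f)=\sol(f)$. In particular, every measure in $Q$ vanishes on nowhere dense definable sets.
\end{proposition}
\begin{proof}
Fix $\mu_0\in Q$. Since $Q$ is invariant, $\mu_0(f^\gamma)\leq\max_{\mu\in Q}\mu(f)$ for all $\gamma$. So $\sol(f)\leq\max_{\mu\in Q}\mu(f)$ by Proposition~\ref{prop:finite}.

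Conversely, let $\nu$ be finitely supported with $\nu(f^\gamma)\leq r$ for all $\gamma$. The measure $\mu_1=\sum_x\nu(x)\,(x,1)\mu_0$ belongs to $Q$, and for every $\gamma$
\[
\mu_1(f^\gamma)=\int\sum_x\nu(x)f^\gamma(xy)\,d\mu_0(y)=\int\nu\bigl(f^{\gamma(1,y^{-1})}\bigr)\,d\mu_0(y)\leq r.
\]
The set $\{\mu\in Q:\mu(f^\gamma)\leq r\text{ for all }\gamma\}$ is therefore nonempty. It is closed, convex and invariant, so it equals $Q$. This proves the equality. The last statement follows from Lemma~\ref{lem:baire}, applied to the translates of a closed nowhere dense definable set.
\end{proof}

Although $Q$ was chosen abstractly, Proposition~\ref{prop:support} makes it accessible to first-order formulas, as follows.

\begin{lemma}\label{lem:definable}
Let $\{f_c:c\in C\}$ be a definable family of Jordan functions and $r<r'$. There is a definable set $E$ with
\[
\{c\in C:\sol(f_c)\leq r\}\subseteq E\subseteq\{c\in C:\sol(f_c)\leq r'\}.
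\]
If $C$ is a definable topological space and $(x,c)\mapsto f_c(x)$ is lower semicontinuous, then $E$ can be chosen closed.
\end{lemma}
\begin{proof}
Take $m$ from Fact~\ref{fact:VC}\eqref{itm:eps} for the family $\{f_c^\gamma:c\in C,\gamma\in\Gamma\}$ and the error $(r'-r)/2$. Let $E$ be the projection to $C$ of the definable set
\[
\{(\bar x,c)\in G^m\times C:\Av(\bar x;f_c^\gamma)\leq r'\text{ for all }\gamma\in\Gamma\}.
\]
Both inclusions follow from the definition of $\sol$. Under the semicontinuity assumption the displayed set is an intersection of closed sets, and so $E$ is closed by Lemma~\ref{lem:product}.
\end{proof}

\subsection{Constructing the Haar measure}

\begin{proposition}\label{prop:point}
The set $Q$ consists of a single measure.
\end{proposition}
\begin{proof}
Suppose not, and choose $X\in\JJ(G)$ such that $\mu(X)$ is not constant on $Q$. Define $\pi:Q\to[0,1]^\Gamma$ by
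\[
\pi(\mu)(\sigma)=\mu\{x\in G:\sigma x\in X\}.
\]
This map is continuous, affine and equivariant. So $K=\pi(Q)$ is irreducible, and it has more than one point. Let $B$ be as in Section~\ref{sec:flows}.

\begin{claim}
The set $K$ has polynomial growth.
\end{claim}
\begin{proof}[Proof of claim]
Take $C$ and $d$ from Fact~\ref{fact:VC}\eqref{itm:SS} for the definable family of sets
\[
Y_{\sigma,x}=\{\delta\in\Gamma:\sigma\delta x\in X\}\qquad(\sigma\in\Gamma,\ x\in G).
\]
Given $\eps>0$, take $m$ from Fact~\ref{fact:VC}\eqref{itm:eps} for the $\Gamma$-translates of $X$ and the error $\eps/2$. Fix a point $\xi=\pi(\mu)$ in $B$.

Suppose that $B$ contains $l$ pairwise $(\Sigma,\eps)$-separated points. Separation is an open condition and the orbit of $\xi$ is dense in $B$, so we may take these points to be $\delta_1\xi,\ldots,\delta_l\xi$. Approximating $\mu$ on finitely many translates of $X$, we find $x_1,\ldots,x_m\in G$ such that
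\[
\Bigl|\xi(\sigma\delta_i)-\frac{|\{k:\sigma\delta_ix_k\in X\}|}{m}\Bigr|\leq\frac\eps2\qquad(\sigma\in\Sigma,\ i\leq l).
\]
Recall that $\xi(\sigma\delta_i)=(\delta_i\xi)(\sigma)$. It follows that $\delta_1,\ldots,\delta_l$ lie in distinct atoms of the sets $Y_{\sigma,x_k}$, for $\sigma\in\Sigma$ and $k\leq m$. Hence $l\leq Cm^d|\Sigma|^d$, and $d$ does not depend on $\eps$.
\end{proof}

Let $f$, $L$, $\gamma$ and $\rho$ be as in Corollary~\ref{cor:sandwich}, and write $f(\xi)=r_0+\sum_\sigma r_\sigma\xi(\sigma)$. The Jordan function $F=r_0+\sum_\sigma r_\sigma(\one_X)^\sigma$ satisfies $\mu(F^a)=f(a\pi(\mu))$ for all $\mu\in Q$ and $a\in\Gamma$. Put
\[
h_a(x)=F_-(ax)+(-LF)_-(x)\qquad(a\in\Gamma,\ x\in G).
\]
These form a definable family of Jordan functions, lower semicontinuous in $(x,a)$. Each $h_a$ agrees with $F^a-LF$ outside a nowhere dense definable set. So Proposition~\ref{prop:support} gives
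\[
\sol(h_a)=\max_{\mu\in Q}\mu(F^a-LF)=\rho(a).
\]
By Lemma~\ref{lem:definable} there is a closed definable $E\subseteq\Gamma$ with $\{\rho\leq1/4\}\subseteq E\subseteq\{\rho\leq1/2\}$.

Let $A$ be the center of the centralizer of $\gamma$ in $\Gamma$. It is a definable abelian subgroup containing $\gamma$. By Corollary~\ref{cor:sandwich}, $D=\gamma^3(E\cap A)$ is a nonempty definable commutative semigroup. Its closure is contained in $\gamma^3E$, which omits $1$. This contradicts Lemma~\ref{lem:semigroup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:point} we have $Q=\{\mu\}$, so $\mu$ is left and right invariant. By Proposition~\ref{prop:support} it vanishes on nowhere dense definable sets, and $\mu(f)=\sol(f)$ for every Jordan function $f$.

\textbf{Proof of \eqref{itm:approx}.} Let $\SSS=\{X_c:c\in C\}$ and fix an integer $N\geq1/\eps$. For $0\leq k\leq N$, Lemma~\ref{lem:definable} gives a definable $E_k\subseteq C$ that contains every $c$ with $\mu(X_c)\leq k/N$, and on which $\mu(X_c)\leq(k+1)/N$. Let $r(c)=k/N$, where $k$ is least with $c\in E_k$. Then $r$ is a step function and $|\mu(X_c)-r(c)|\leq\eps$.

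The functions $\pm(\one_{X_c}-r(c))$ form a definable family of Jordan functions, and all their translates have integral at most $\eps$. By Proposition~\ref{prop:finite} there is a finitely supported $\nu$ with $|\nu(X_c)-r(c)|\leq2\eps$ for all $c$. Applying Fact~\ref{fact:VC}\eqref{itm:eps} to $\nu$ yields \eqref{itm:approx} with $4\eps$ in place of $\eps$.

\textbf{Uniqueness and proof of \eqref{itm:inv}.} Let $X\in\JJ(G)$ and $\eps>0$. By \eqref{itm:approx} for the right translates of $X$, there are $x_1,\ldots,x_m$ such that
\begin{equation}\label{eq:mean}
\Bigl|\mu(X)-\frac1m\sum_{i}\one_X(x_iy)\Bigr|\leq\eps\qquad\text{for all }y\in G.
\end{equation}
Integrating in $y$ against any left invariant measure $\mu'$ on $\JJ(G)$ gives $|\mu(X)-\mu'(X)|\leq\eps$. Hence $\mu'=\mu$. This applies in particular to $\mu'(X)=\mu(X^{-1})$.

\textbf{Proof of \eqref{itm:generic}.} If $\mu(X)>0$, then \eqref{eq:mean} with $\eps<\mu(X)$ shows that $G=\bigcup_ix_i^{-1}X$. The converse follows from invariance, and the statement for right translates follows by inversion.

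\textbf{The noiseless case.} Now $\JJ(G)$ contains all definable subsets of $G$. The group $G(\UU)$ is again definably compact and noiseless, so we may apply the above in $\UU$. We obtain an invariant global Keisler measure $\mu$, and thus $G$ is definably amenable. For every formula $\varphi(x,y)$ without parameters and every $n\geq1$, choose points as in \eqref{itm:approx} for the family of sets $G(\UU)\cap\varphi(\UU,b)$ and $\eps=1/n$. Let $M_0$ be a small model containing all of them. Every definable set of positive measure has a point in $M_0$. Let $p$ be a global type containing all the definable sets of measure one. Every set in a left translate of $p$ has positive measure. So all left translates of $p$ are finitely satisfiable in $M_0$.
\end{proof}

\subsection{Consequences and examples}

The fsg conclusion has a converse under a weak form of $\sigma$-compactness. The argument for it is Johnson's~\cite[Proposition 3.1]{JohFsg}.

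\begin{corollary}\label{cor:iff}
Let $G$ be a noiseless definable topological group in an NIP structure. Suppose that there is a definable family of definably compact subsets of $G$ such that every finite subset of $G$ lies in a member. Then $G$ is definably compact if and only if it has fsg.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other we work in $\UU$, where the hypotheses still hold. Suppose that $M_0$ witnesses fsg, and call a definable set generic if finitely many of its left translates cover $G$. By~\cite[Proposition 4.2]{HPP}, generic sets meet $G(M_0)$ and non-generic sets form an ideal. By saturation, $G(M_0)$ lies in some definably compact set $W$. Then $G\setminus W$ is not generic, so $W$ is generic. Hence $G$ is a finite union of definably compact sets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In a distal theory a definable group has fsg if and only if it is compactly dominated; see~\cite[Chapters 8 and 9]{Guide} and~\cite[Remark 7.7]{JohPmin}. So (1) follows from Theorem~\ref{thm:main}.

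For (2) we use three facts recorded in~\cite[Sections 2, 3.1 and 7.1]{JohPmin}. A $P$-minimal theory is distal, closed and bounded definable subsets of $M^n$ are definably compact, and definable subsets of $M^n$ with empty interior are nowhere dense. By assumption $G$ is covered by finitely many open charts, each definably homeomorphic to an open set $O\subseteq M^n$. In particular $G$ is noiseless. For $t$ in the value group, let $W_t$ be the set of $x\in M^n$ whose coordinates have valuation at least $-t$ and such that $O$ contains the closed ball of valuative radius $t$ around $x$. The sets $W_t$ are closed and bounded, increase with $t$, and have union $O$. Taking the union over the charts for each $t$, we obtain a family as in Corollary~\ref{cor:iff}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} contains the fsg theorems for definably compact groups listed in the introduction. A group definable in an o-minimal structure or in a $p$-adically closed field is noiseless in its manifold topology. In the o-minimal case, the original definition of definable compactness by curves agrees with ours by the main theorem of~\cite{AG}. Any group is noiseless in the discrete topology. It is definably compact in that topology if every nonempty definable family of subsets has a minimal member, as happens in stable and in pseudofinite structures.
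\end{remark}

\begin{remark}\label{rem:complete}
Let $\MM$ be a definably complete NIP expansion of an ordered field. Every interval $[a,b]$ is definably compact: given a downward directed definable family $\CC$ of nonempty closed subsets, the point $\inf\{\max C:C\in\CC\}$ lies in every member. By Lemma~\ref{lem:product}, Theorem~\ref{thm:main} then applies to every definable group whose underlying set is closed and bounded in $M^n$ and whose operations are continuous.
\end{remark}

The last two examples concern the hypotheses of Theorem~\ref{thm:main}.

\begin{example}\label{ex:simple}
NIP cannot be weakened to NTP$_2$. By~\cite{CHKKMPR} there is a group $G$, definable in a simple theory, which has no left invariant measure on its definable subsets. Give $G$ the discrete topology, so that every definable subset is Jordan. Simple theories do not have the strict order property, so every nonempty downward directed definable family has a least member. Hence $G$ is definably compact.
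\end{example}

\begin{example}\label{ex:codf}
A Hausdorff definably compact NIP group need not have fsg. Let $(M,\partial)$ be a closed ordered differential field~\cite{Sin}. It is NIP by quantifier elimination, and it is definably complete because its open definable sets are semialgebraic~\cite{Poi}. Let $G$ be $[0,1)$ with addition modulo $1$ and the circle topology. It is a continuous definable image of $[0,1]$, so it is definably compact by Remark~\ref{rem:complete}.

The derivation induces a surjective homomorphism $G\to(M,+)$. Consequently neither $X=\{x\in G:\partial x>0\}$ nor its complement has finitely many translates covering $G$. So $G$ does not have fsg, and Theorem~\ref{thm:main}\eqref{itm:generic} cannot be extended from Jordan sets to all definable sets.
\end{example}

The group in Example~\ref{ex:codf} is abelian, and hence definably amenable. We do not know whether every Hausdorff definably compact NIP group, noiseless or not, is definably amenable.

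\end{document}
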